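# Current response and viscosities of a two- and three-dimensional Fermi gas beyond the contact: all two-body operators and the three-body tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from the one-particle peak, the operator-product expansion of the current response of a zero-range Fermi gas is known at leading order, where it is set by the contact. We obtain in closed form the contribution of every two-body operator, in two and three dimensions and for any scattering length. This gives the first correction to the current response and the dynamic structure factor, and in three dimensions also the second. For the shear viscosity, bulk viscosity and spin conductivity in three dimensions, we then calculate the exact Wilson coefficient of the three-body contact $C_3$. It contributes $-3.47\,C_3\,\omega^{-2.7727}$ to the shear viscosity.

## I. INTRODUCTION

Near a broad Feshbach resonance, a two-component Fermi gas in $d=2,3$ dimensions is described by

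$$
\mathcal L=\psi_\sigma^\dagger\Big(i\partial_t+\frac{\nabla^2}{2}\Big)\psi_\sigma-g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow , \tag{1}
$$

where $\hbar=m=1$ and $g$ is fixed by the scattering length $a$. Its leading short-distance behavior is controlled by Tan's contact $C$ [1], a fact explained by the operator-product expansion (OPE) [2].

Son and Thompson used the OPE to find the contact term of the dynamic structure factor at unitarity [3]. Hofmann obtained this term for the full current response, in both dimensions and for any $a$ [4]. At small wave vector it gives the high-frequency tails of the viscosities [4–6] and of the spin conductivity [7]. It was later matched to the impulse approximation [8]. All these results are of leading order. Corrections from dimension-six operators were anticipated in Ref. [6], and those from three-body operators in Ref. [3], but their coefficients were not calculated.

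More is known about static quantities. Werner and Castin [9] and Emmons, Kang, and Platter [10] related the $k^{-6}$ tail of the momentum distribution to two subleading contacts. Werner and Leyronas introduced the fermionic three-body contact $C_3$ [13], which has since been calculated at high temperature [14] and measured [15]. Dynamical responses are also known at second order in the virial expansion [11,12], which applies only to a nondegenerate gas.

In this work, we extend Ref. [4] in two ways, both valid at any density and temperature. First, we sum the entire two-body sector of the OPE of the current response. Second, we calculate the term proportional to $C_3$ in the three-dimensional transport spectra. To our knowledge, neither has been done before. As in Ref. [4], we take the existence of the OPE as given and determine its coefficients by few-body matching.

Section II carries out the matching, Sec. III presents the results, and Sec. IV is a summary. The integrals are evaluated in the Appendix.

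## II. OPERATOR PRODUCT EXPANSION

Consider a homogeneous, isotropic equilibrium state, with extensive quantities taken per unit volume. Let $\mathbf j^\pm=\mathbf j_\uparrow\pm\mathbf j_\downarrow$. Up to terms that are exponentially small at large $\omega$,

$$
\operatorname{Im}G^\pm_{ij}(\mathbf q,\omega)=\pi\big\langle j_i^\pm(\mathbf q)^\dagger\,\delta(\omega+E_{\rm in}-H)\,j_j^\pm(\mathbf q)\big\rangle , \tag{2}
$$

where $E_{\rm in}$ is the energy of the initial state. We write $G_L^\pm$ and $G_T^\pm$ for the longitudinal and transverse parts. The limit is $\omega\to\infty$ at fixed $a$ and fixed $x=q^2/2\omega$, above the two-particle threshold ($x<2$) and away from the one-particle peak ($x\ne1$).

### A. Operators

The two-body amplitude at relative energy $E$ is given by

$$
\mathcal A^{-1}(E)=\frac{\sqrt{-E-i0}-a^{-1}}{4\pi}\quad(3\mathrm D),\qquad
\mathcal A^{-1}(E)=\frac{\ln\big(a\sqrt{-E-i0}\big)}{2\pi}\quad(2\mathrm D). \tag{3}
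$$

It obeys $\operatorname{Im}\mathcal A(k^2)=\varrho|\mathcal A(k^2)|^2$. The phase-space factor is $\varrho=k/4\pi$ in 3D and $\varrho=1/4$ in 2D.

Let $G_0(E)=(-\nabla^2-E-i0)^{-1}$, and let a bar denote an angular average. The scattering state $|\mathbf K,\mathbf p\rangle$ with total momentum $\mathbf K$ and relative energy $E=p^2$ has the relative wave function

$$
e^{i\mathbf p\cdot\mathbf r}+\mathcal A(E)G_0(E;r)=\mathcal A(E)u_E(r)+\Big[e^{i\mathbf p\cdot\mathbf r}-\overline{e^{i\mathbf p\cdot\mathbf r}}\Big], \tag{4}
$$

$$
u_E=\frac{1}{4\pi r}\Big(\cos pr-\frac{\sin pr}{pa}\Big)\quad(3\mathrm D),\qquad
u_E=-\frac{Y_0(pr)}4+\frac{\ln ap}{2\pi}J_0(pr)\quad(2\mathrm D).
$$

In both dimensions, $u_E$ is analytic in $E$.

The two parts of Eq. (4) correspond to two kinds of pair field. One is $\phi=-g\psi_\downarrow\psi_\uparrow$. The other is $\Psi[f]=\psi_\downarrow(f-\bar f)\psi_\uparrow$, where $f$ is a power series in the relative momentum. Their matrix elements are

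$$
\langle0|\phi|\mathbf K,\mathbf p\rangle=\mathcal A(E),\qquad
\langle0|\Psi[f]|\mathbf K,\mathbf p\rangle=f(\mathbf p)-\bar f . \tag{5}
$$

When acting on a pair field, $\mathbf K$ and $E$ stand for $-i\nabla$ and $i\partial_t+\nabla^2/4$. Up to the equations of motion, every opposite-spin two-body operator is a bilinear in these fields with powers of $\mathbf K$ and $E$ inserted. Total derivatives have zero expectation value. We abbreviate

$$
C=\langle\phi^\dagger\phi\rangle,\quad D_n=\langle\phi^\dagger E^n\phi\rangle,\quad
\mathcal K=\langle\phi^\dagger K^2\phi\rangle,\quad P=\langle\Psi[\mathbf p]^\dagger\!\cdot\Psi[\mathbf p]\rangle . \tag{6}
$$

Here $D_1$ and $\mathcal K$ are the subleading contacts of Refs. [9,10]. In 3D, $D_1=8\pi\,\partial\mathcal E/\partial r_e$, where $\mathcal E$ is the energy density and $r_e$ the effective range [9].

The field $\phi$ has scaling dimension 2, and the $L$-wave part of $\Psi$ starts at dimension $d+L$. An operator of dimension $\Delta_O$ is suppressed by $\omega^{2-\Delta_O/2}$ relative to the contact.

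In 3D, the lowest three-body operator has dimension $2s+5$, with $s=1.772724\ldots$. The next has dimension $9.332$, and four-body operators start at $10.02$ [16]. The expectation value of the lowest one is $C_3$. We normalize it as in Ref. [13]: the density of triplets with hyperradius $R<\epsilon$ tends to $C_3\epsilon^{2s+2}$, where $R^2=\frac23\sum_{i<j}r_{ij}^2$.

In 2D, the dimensions take their free values up to logarithms. The Pauli principle then puts the first three-body operator at dimension 8.

### B. Two-particle state

The coefficients of one-body operators are rational functions with poles only at $\omega=\pm q^2/2$ [4]. They drop out of Eq. (2) for $x\neq1$, together with the infrared subtractions that they multiply. Equal-spin pairs do not interact and drop out for the same reason.

We can therefore match Eq. (2) directly between $|\mathbf K,\mathbf p\rangle$ and $|\mathbf K,\mathbf p'\rangle$, with $p=p'$ and $K$ small but arbitrary. Define

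$$
\Omega=\omega-\tfrac12\mathbf K\cdot\mathbf q,\qquad \delta=\Omega-\tfrac12q^2,\qquad k^2=\Omega-\tfrac14q^2+E,
$$
$$
\Delta=\Omega^2-k^2q^2=\delta^2-Eq^2 . \tag{7}
$$

By energy conservation, $k$ is the final relative momentum. Away from the peak we have $\Delta>0$, which means that $k$, $p$ and $q/2$ cannot form a triangle. We also need the averages

$$
I_k=\overline{(\Omega-\mathbf k\cdot\mathbf q)^{-1}},\qquad
I_k^{(2)}=\overline{(\Omega-\mathbf k\cdot\mathbf q)^{-2}},\qquad
I_p=\overline{(\delta-\mathbf p\cdot\mathbf q)^{-1}} . \tag{8}
$$

An operator $O$ takes a relative wave function $\chi$ to the exact final scattering state with amplitude

$$
\langle\mathbf k|O|\chi\rangle+\mathcal A(k^2)\,\langle\mathbf r=0|G_0(k^2)\,O|\chi\rangle . \tag{9}
$$

The matrix element of Eq. (2) is $\varrho$ times the product of two such amplitudes, averaged over $\hat{\mathbf k}$.

*Longitudinal part.* Each species is conserved, so $\operatorname{Im}G_L^\pm$ is $\omega^2/q^2$ times the response to $O=e^{i\mathbf q\cdot\mathbf r/2}\pm e^{-i\mathbf q\cdot\mathbf r/2}$. Off the energy shell, the Fourier transform of $u_E$ at momentum $\mathbf l$ is $1/(l^2-E)$. For $\chi=u_E$, the first term of Eq. (9) is thus

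$$
\frac1{\Omega-\mathbf k\cdot\mathbf q}\pm\frac1{\Omega+\mathbf k\cdot\mathbf q}. \tag{10}
$$

By partial fractions, its anisotropic part contributes

$$
N^\pm=2\varrho\Big[I_k^{(2)}\pm\frac{I_k}{\Omega}-(1\pm1)I_k^2\Big]. \tag{11}
$$

By Eq. (4), its isotropic part and the second term of Eq. (9) add up to $(1\pm1)\mathcal A(k^2)W$, where

$$
W=\int d^dr\;u_{k^2}(r)\,e^{i\mathbf q\cdot\mathbf r/2}\,u_E(r). \tag{12}
$$

The bracket in Eq. (4) consists of plane waves of momentum $p$. Since $\Delta>0$, they contribute only to the second term of Eq. (9), through the propagators $[(\mathbf p\pm\mathbf q/2)^2-k^2]^{-1}=-(\delta\mp\mathbf p\cdot\mathbf q)^{-1}$. Using Eq. (5), the total isotropic amplitude is $\mathcal A(k^2)\langle0|B^\pm|\mathbf K,\mathbf p\rangle$, with

$$
B^\pm=(1\pm1)W\phi-\Psi\Big[\frac1{\delta-\mathbf p\cdot\mathbf q}\pm\frac1{\delta+\mathbf p\cdot\mathbf q}\Big]. \tag{13}
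$$

*Transverse part.* The two exponentials in $O$ are now multiplied by $\mathbf K_\perp/2+\mathbf p_\perp$ and $\mathbf K_\perp/2-\mathbf p_\perp$, where $\perp$ refers to $\mathbf q$. The $\mathbf K_\perp$ terms repeat the previous amplitude. On $u_E$, the other terms give

$$
\mathbf k_\perp\Big[\frac1{\Omega-\mathbf k\cdot\mathbf q}\mp\frac1{\Omega+\mathbf k\cdot\mathbf q}\Big].
$$

This is odd in $\mathbf k_\perp$, so it neither rescatters nor interferes with the rest. The averages of $q^2k_\perp^2/(\Omega-\mathbf k\cdot\mathbf q)^n$ are $\Omega-\Delta I_k$ for $n=1$ and $(d-1)(\Omega I_k-1)$ for $n=2$. The contribution per transverse direction is therefore

$$
T^\pm=\frac{2\varrho}{q^2}\Big[\Omega I_k-1\mp\frac{1-\Delta I_k/\Omega}{d-1}\Big]. \tag{14}
$$

The isotropic amplitude is generated by

$$
\mathbf B_\perp^\pm=\frac{\mathbf K_\perp}2B^\pm-\Psi\Big[\frac{\mathbf p_\perp}{\delta-\mathbf p\cdot\mathbf q}\mp\frac{\mathbf p_\perp}{\delta+\mathbf p\cdot\mathbf q}\Big]. \tag{15}
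$$

All kernels in Eqs. (11)–(15) are analytic at $E=\mathbf K=\mathbf p=0$. The only nonanalytic factor is $\mathcal A(E)$, which is the matrix element of $\phi$. The Taylor coefficients of the kernels are thus the required Wilson coefficients, to all orders.

### C. Three-particle state

We now take $d=3$ and $q=0$. Let $\chi_O$ be the retarded autocorrelation function of $O$. The shear viscosity, bulk viscosity and spin conductivity obey [7,12]

$$
\omega\eta=\operatorname{Im}\chi_{\Pi_{xy}},\qquad
\omega\zeta=\frac{\operatorname{Im}\chi_{\hat C}}{(12\pi a)^2},\qquad
\omega\sigma_s=\operatorname{Im}\chi_{J_x}, \tag{16}
$$

with $\Pi_{xy}=\sum_ip_{ix}p_{iy}$, $\hat C=\int\phi^\dagger\phi$ and $\mathbf J=\int\mathbf j^-$. A finite $a$ changes the coefficient of $C_3$ in $\chi_O$ only at relative order $1/(a\sqrt\omega)$, so we match at unitarity. By spin symmetry, it suffices to treat two up spins (1, 2) and one down spin (3).

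Set $\mathbf r=\mathbf r_3-\mathbf r_1$ and $\boldsymbol\rho=(2\mathbf r_2-\mathbf r_1-\mathbf r_3)/\sqrt3$, with $r=R\sin\alpha$ and $\rho=R\cos\alpha$. The exchange $\mathcal P$ of particles 1 and 2 maps these vectors to $\mathbf r'=(\mathbf r-\sqrt3\boldsymbol\rho)/2$ and $\boldsymbol\rho'=-(\boldsymbol\rho+\sqrt3\mathbf r)/2$. In the center-of-mass frame, $H_0=-\nabla_r^2-\nabla_\rho^2$ and

$$
J_x=-\tfrac{2i}{\sqrt3}\mathcal D_1,\quad \mathcal D_1=\partial_{\rho_x}-\sqrt3\,\partial_{r_x};\qquad
\Pi_{xy}=-2\mathcal D_2,\quad \mathcal D_2=\partial_{\rho_x}\partial_{\rho_y}+\partial_{r_x}\partial_{r_y}. \tag{17}
$$

Following Efimov [17], let $y_L(\alpha)$ solve $-y''+L(L+1)y/\cos^2\alpha=\nu^2y$ with $y(0)=1$ and $y(\pi/2)=0$. Define

$$
X_{\nu L}=\frac{y_L(\alpha)Y_{LM}(\hat{\boldsymbol\rho})}{4\pi\sin\alpha\cos\alpha},\qquad
\lambda_L(\nu)=-y_L'(0)+(-1)^L\frac4{\sqrt3}\,y_L\Big(\frac\pi3\Big). \tag{18}
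$$

At $R=1$ and $r\to0$, we have $(1-\mathcal P)X_{\nu L}\to(1/r-\lambda_L)Y_{LM}/4\pi$. The exponent $s$ is the lowest positive zero of $\lambda_1$. We match with the zero-energy state

$$
\psi_0=\mathcal N R^{s-2}(1-\mathcal P)X_{s1},\qquad
\mathcal N^2=b\,C_3,\qquad b=\frac{8\pi s(s+1)}{|\lambda_1'(s)|}=58.60, \tag{19}
$$

averaged over its three orientations. The normalization is derived in Appendix 2.

*Infrared regulator.* Multiply $\psi_0$ by a smooth cutoff at $R\sim R_0$. By scaling, an operator of dimension $\Delta_O$ then has an expectation value proportional to $R_0^{2s+5-\Delta_O}$. One- and two-body operators have integer dimensions, and $2s$ is not an integer. The term independent of $R_0$ therefore belongs to $C_3$ alone.

At $\omega=-\kappa^2$, propagation decays exponentially over a distance $1/\kappa$. The cutoff then acts only in the region $R\sim R_0$, where a gradient expansion produces powers $R_0^{2s-j}$ with integer $j$. Dropping these powers is the same as continuing each integral analytically in $s$ from a range in which it converges. We use this prescription, and finally set $\kappa^2=-\omega-i0$.

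*Resolvent.* For an antisymmetric source $f$, write

$$
(H+\kappa^2)^{-1}f=G_0f+(1-\mathcal P)G_0\,\delta^3(\mathbf r)A(\boldsymbol\rho),
$$

where now $G_0=(H_0+\kappa^2)^{-1}$. Denote the regular part of the second term at $r=0$ by $-\mathcal MA$. The contact condition reads $\mathcal MA=f_c$, with $f_c=(G_0f)_{r=0}$. Hence

$$
\langle f|(H+\kappa^2)^{-1}|f\rangle=\langle f|G_0|f\rangle+2\langle f_c|\mathcal M^{-1}|f_c\rangle . \tag{20}
$$

We apply this to $f=J_x\psi_0$ and $f=\Pi_{xy}\psi_0$. The operator $\hat C$ measures only the singularity $A/4\pi r$ of a wave function, with matrix elements $2\langle A'|A\rangle$. For $\chi_{\hat C}$, only the second term is therefore present, with $f_c=\mathcal N\rho^{s-1}Y_{1m}$.

The operator $\mathcal M$ is inverted by a Kontorovich–Lebedev transform, a known tool for zero-range three-body problems [18] (see also Ref. [14]). The source $A=K_{it}(\kappa\rho)Y_{LM}/\rho$ generates the wave $K_{it}(\kappa R)X_{it,L}/R^2$. Thus $\mathcal MA=\lambda_L(it)A/4\pi\rho$. The completeness relation

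$$
\frac2{\pi^2}\int_0^\infty dt\;t\sinh(\pi t)K_{it}(\kappa\rho)K_{it}(\kappa\rho_1)=\rho\,\delta(\rho-\rho_1)
$$

then gives

$$
2\langle f_c|\mathcal M^{-1}|f_c\rangle=\frac{16}\pi\sum_{LM}\int_0^\infty dt\,\frac{t\sinh\pi t}{\lambda_L(it)}\,|\hat f_{LM}(t)|^2, \tag{21}
$$

$$
\hat f_{LM}=\big\langle K_{it}Y_{LM}/\rho\,\big|\,f_c\big\rangle=\big\langle K_{it}X_{it,L}/R^2\,\big|\,f\big\rangle .
$$

All our sources are homogeneous, so the radial integrals have the form

$$
\int_0^\infty dR\,R^{\beta-1}K_{it}(\kappa R)=2^{\beta-2}\kappa^{-\beta}\Big|\Gamma\Big(\frac{\beta+it}2\Big)\Big|^2. \tag{22}
$$

Here $\beta=s+1$ for $\hat C$ and $J_x$, and $\beta=s$ for $\Pi_{xy}$.

It remains to calculate the overlaps on the unit five-sphere, which we denote by parentheses. The operator $\mathcal D_1$ reaches $L=0,2$, and $\mathcal D_2$ reaches $L=1,3$. Appendix 2 shows that

$$
(X_{\nu L},\mathcal D_n\psi_0)=\frac{\mathcal N h_L}{4\pi}\,v_L(\nu),\qquad
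v_L(\nu)=\frac{V_L(\nu)-V_L(s-n)}{(s-n)^2-\nu^2},\qquad
V_L=e_L\lambda_L+\frac4{\sqrt3}z_n, \tag{23}
$$

where

$$
z_1=\frac{\sqrt3\,\nu\cos\frac{\pi\nu}6-2\sin\frac{\pi\nu}6}{\sin\frac{\pi\nu}2},\qquad
z_2=\frac{(\nu^2-1)\cos\frac{\pi\nu}6}{\cos\frac{\pi\nu}2},
$$
$$
e_0=s+1,\qquad e_2=s-2,\qquad e_1=(s-2)(s+1),\qquad e_3=(s-2)(s-4).
$$

The factor $h_L$ is $\langle Y_{LM}|\hat\rho_x|Y_{1m}\rangle$ for $n=1$ and $\langle Y_{LM}|\hat\rho_x\hat\rho_y|Y_{1m}\rangle$ for $n=2$. Summed over $M$ and averaged over $m$, $|h_L|^2$ equals $\frac19,\frac29$ for $L=0,2$ and $\frac2{75},\frac3{75}$ for $L=1,3$.

## III. RESULTS

### A. Response functions

Adding the isotropic and anisotropic contributions of Sec. II B gives the complete two-body sector of the OPE:

$$
\boxed{\begin{aligned}
\operatorname{Im}G_L^\pm&=\frac{\omega^2}{q^2}\Big\langle\phi^\dagger N^\pm\phi+B^{\pm\dagger}\operatorname{Im}\mathcal A(k^2)\,B^\pm\Big\rangle,\\
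\operatorname{Im}G_T^\pm&=\Big\langle\phi^\dagger\Big[T^\pm+\frac{K_\perp^2N^\pm}{4(d-1)}\Big]\phi+\frac{\mathbf B_\perp^{\pm\dagger}\cdot\operatorname{Im}\mathcal A(k^2)\,\mathbf B_\perp^\pm}{d-1}\Big\rangle .
\end{aligned}} \tag{24}
$$

The right-hand sides are to be expanded in $E$, $\mathbf K$ and $\mathbf p$. To write out the first correction, let $F^\pm=N^\pm+2(1\pm1)W^2\operatorname{Im}\mathcal A(k^2)$. The kernels depend on $\mathbf K$ only through $\Omega$, so isotropy gives

$$
\begin{aligned}
\frac{q^2}{\omega^2}\operatorname{Im}G_L^\pm&=\Big[C+D_1\partial_E+\frac{q^2\mathcal K}{8d}\partial_\omega^2\Big]F^\pm+(1\mp1)\frac{2q^2P\operatorname{Im}\mathcal A}{d\,\delta^4}+\dots,\\
\operatorname{Im}G_T^\pm&=\Big[C+D_1\partial_E+\frac{q^2\mathcal K}{8d}\partial_\omega^2\Big]T^\pm+\frac{\mathcal KF^\pm}{4d}+(1\mp1)\frac{2P\operatorname{Im}\mathcal A}{d\,\delta^2}+\dots,
\end{aligned} \tag{25}
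$$

evaluated at $E=\mathbf K=0$.

#### 1. 3D

With $W$ from Appendix 1, the kernels are fixed by

$$
I_k=\frac1{kq}\operatorname{artanh}\frac{kq}\Omega,\quad
I_p=\frac1{q\sqrt E}\operatorname{artanh}\frac{q\sqrt E}\delta,\quad
I_k^{(2)}=\frac1\Delta,\quad
W=\frac{\Theta(-\delta)}{4q}+\frac{I_p-I_k}{4\pi a}. \tag{26}
$$

The term proportional to $C$ reproduces Eqs. (40)–(43) of Ref. [4]. The terms $D_1$ and $\mathcal K$ are of relative order $\omega^{-1}$. The term $P$ and the moments of $E^2$, $EK^2$ and $K^4$ are of relative order $\omega^{-2}$. Once these are kept, the relative error is $O(\omega^{-s-1/2})=O(\omega^{-2.27})$, compared with $O(\omega^{-1})$ for the contact term alone.

#### 2. 2D

Here we have

$$
I_k=\frac1{\sqrt\Delta},\qquad I_k^{(2)}=\frac\Omega{\Delta^{3/2}},\qquad
W=\frac1{2\pi\sqrt\Delta}\Big[\ln ak-\operatorname{sgn}(\delta)\ln\frac{a\big(|\delta+2E|+\sqrt\Delta\big)}{2k}\Big]. \tag{27}
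$$

The $p$-wave term $P$ now enters with the same power of $\omega$ as $D_1$ and $\mathcal K$. It describes a pair that does not interact initially but scatters in the $s$ wave after absorbing the probe. The relative error of Eq. (25) is $O(\omega^{-2})$ up to logarithms.

The contact terms agree with Ref. [4], with one exception. We do not find the term $q^2/4\omega$ inside the squared bracket of Eq. (47) of the preprint. That term would cancel the 2D bulk-viscosity tail. Equation (27) instead reproduces the nonzero tail found in Refs. [12,19].

### B. Dynamic structure factor

The structure factor $S=q^2\operatorname{Im}G_L^+/\pi\omega^2$ follows from Eq. (24) for any $a$. At unitarity, set $k^2=\omega-q^2/4$, $\delta=\omega-q^2/2$ and $\ell=\ln[(\omega+kq)/|\delta|]$. Then

$$
S=\Big[C+\frac{q^2\mathcal K}{24}\partial_\omega^2\Big]S_0+\frac{D_1}{2\pi^2k^3}\Big[\Big(\frac{k\omega}{\delta^2}-\frac\ell q\Big)^2-\frac{\pi^2}{q^2}\Theta(-\delta)\Big]+\dots, \tag{28}
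$$

where

$$
\pi^2S_0=\frac k{2\delta^2}+\frac\ell{2\omega q}-\frac{\ell^2-\pi^2\Theta(-\delta)}{q^2k}
$$

is the function of Son and Thompson [3].

Near the peak, the correction behaves as $q^3(2D_1+\mathcal K/2)/8\pi^2\delta^4$. The impulse approximation gives the same expression when applied to the known tail $n_\sigma(k)=C/k^4+(2D_1+\mathcal K/2)/k^6$ [9]. This checks both new coefficients in that limit.

### C. Spectral viscosities and spin conductivity

For $q\to0$, we have $k^2=\omega+E$ and $W\to wq^2/2\omega^2$. Here $w=1/(12\pi a)$ in 3D and $w=1/(4\pi)$ in 2D. In the same limit, $\omega\operatorname{Im}G_T^+/q^2\to\eta$, $\;\omega\operatorname{Im}G_L^+/q^2\to\zeta+(2-2/d)\eta$, and $\operatorname{Im}G^-/\omega\to\sigma_s$. The two-body sector (24) becomes

$$
\begin{aligned}
\eta&=\frac4{\omega^3}\Big\langle\phi^\dagger\frac{\varrho k^4}{d(d+2)}\phi+\Psi[p_xp_y]^\dagger\operatorname{Im}\mathcal A\,\Psi[p_xp_y]\Big\rangle,\qquad
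\zeta=\frac{w^2}\omega\big\langle\phi^\dagger\operatorname{Im}\mathcal A\,\phi\big\rangle,\\
\sigma_s&=\frac4{d\,\omega^3}\Big\langle\phi^\dagger\varrho k^2\phi+\Psi[\mathbf p]^\dagger\cdot\operatorname{Im}\mathcal A\,\Psi[\mathbf p]\Big\rangle .
\end{aligned} \tag{29}
$$

The viscosity kernels are those that appear, with Boltzmann weights, in the virial expansion [12]. Equation (29) shows that they govern the tails at any degeneracy. In 2D, for example, $\eta=C/8\omega+D_1/4\omega^2+\dots$.

In 3D, we expand Eq. (29) and add the three-body term:

$$
\boxed{\begin{aligned}
\eta&=\frac C{15\pi\omega^{1/2}}+\frac{D_1}{6\pi\omega^{3/2}}+\frac{D_2}{8\pi\omega^{5/2}}+\frac{c_\eta C_3}{\omega^{s+1}}+\dots,\\
a^2\zeta&=\frac1{36\pi}\Big[\frac C{\omega^{3/2}}-\frac{\frac12D_1+a^{-2}C}{\omega^{5/2}}+\frac{\frac38D_2+\frac32a^{-2}D_1+a^{-4}C}{\omega^{7/2}}\Big]+\frac{c_\zeta C_3}{\omega^{s+2}}+\dots,\\
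\sigma_s&=\frac C{3\pi\omega^{3/2}}+\frac{D_1}{2\pi\omega^{5/2}}+\Big(\frac{D_2}{8\pi}+\frac{16\pi P}3\Big)\frac1{\omega^{7/2}}+\frac{c_\sigma C_3}{\omega^{s+2}}+\dots
\end{aligned}} \tag{30}
$$

The first omitted terms come from the operator of dimension $9.332$. They are smaller than the $C_3$ terms by a factor of order $\omega^{-0.39}$.

Equations (20)–(23) give

$$
c_\eta=c_\eta^{(0)}-\frac{Z\,\mathcal I_\eta}{60},\qquad
c_\zeta=\frac{Z\,\mathcal I_\zeta}{36},\qquad
c_\sigma=c_\sigma^{(0)}+\frac{Z\,\mathcal I_\sigma}9,\qquad
Z=-\frac{4^sb\sin\pi s}{\pi^3}. \tag{31}
$$

The constants $c^{(0)}$ come from the first term of Eq. (20) and are given in Eq. (A8). With $m_\beta(t)=t\sinh(\pi t)\,|\Gamma(\frac{\beta+it}2)|^4$ and $\nu=it$, the remaining integrals are

$$
\begin{aligned}
\mathcal I_\eta&=\mathrm{f.p.}\!\int_0^\infty\!dt\;m_s\Big[\frac{2v_1^2}{5\lambda_1}+\frac{3v_3^2}{5\lambda_3}\Big],\qquad
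\mathcal I_\zeta=\mathrm{f.p.}\!\int_0^\infty\!dt\;\frac{m_{s+1}}{\lambda_1},\\
\mathcal I_\sigma&=\mathrm{f.p.}\!\int_0^\infty\!dt\;m_{s+1}\Big[\frac{v_0^2}{3\lambda_0}+\frac{2v_2^2}{3\lambda_2}\Big].
\end{aligned} \tag{32}
$$

At large $t$, the integrands have expansions in the powers $t^{2s-j}$. The finite part (f.p.) discards the resulting noninteger powers of the upper limit, which implements the continuation in $s$. Equations (31) and (32) are exact. Their values are (Appendix 4)

$$
\boxed{c_\eta\simeq-3.47,\qquad c_\zeta\simeq1.92,\qquad c_\sigma\simeq-87.1 .} \tag{33}
$$

Although $\zeta$ vanishes at unitarity, $a^2\zeta$ does not. It determines the heating caused by modulating $a^{-1}$ [3,12].

The first correction to $\eta$ is fixed by thermodynamics, since it equals $\frac43(\partial\mathcal E/\partial r_e)\,\omega^{-3/2}$. For the unitary ground state, published Monte Carlo results give $\partial\mathcal E/\partial r_e=0.12(3)\times\frac35n\epsilon_Fk_F$ and $C\simeq3.4\,nk_F$ [20]. The leading tail is then enhanced by the factor $1+1.3(3)\,\epsilon_F/\omega$, or about 25% at $\omega=5\epsilon_F$.

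## IV. SUMMARY

We have extended the OPE of the current response from the contact to all two-body operators. The result, Eq. (24), covers both polarizations and both spin channels, in 2D and 3D, at any scattering length. In 3D, we have also calculated the coefficient of the three-body contact in both viscosities and in the spin conductivity. Each of these tails is now known through four terms, the last of which has an anomalous exponent.

The expansions are not uniform near $x=1$ or $x=2$. We have not calculated the three-body coefficients at finite $x$ or in 2D.

## APPENDIX: MATRIX ELEMENTS

### 1. The two-body overlap $W$

The integral (12) is defined with an infinitesimal damping at large $r$. In 3D,

$$
W=\frac1{2\pi q}\int_0^\infty\frac{dr}r\,\sin\frac{qr}2\,\Big(\cos kr-\frac{\sin kr}{ka}\Big)\Big(\cos pr-\frac{\sin pr}{pa}\Big). \tag{A1}
$$

We convert products into sums and use

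$$
\int_0^\infty\frac{\sin cr}r\,dr=\frac\pi2\operatorname{sgn}c,\qquad
\int_0^\infty\frac{\cos c_1r-\cos c_2r}r\,dr=\ln\Big|\frac{c_2}{c_1}\Big| .
$$

For small $p$, the products $\cos kr\cos pr$, $\;\sin kr\cos pr$, $\;\cos kr\sin pr$ and $\sin kr\sin pr$ give $\frac\pi2\Theta(-\delta)$, $\;\frac12kqI_k$, $\;-\frac12pqI_p$ and $0$, respectively. This yields Eq. (26).

In 2D, $I_p=\operatorname{sgn}(\delta)/\sqrt\Delta$, and $-Y_0/4$ is the principal-value propagator. The term $J_0(kr)J_0(pr)$ vanishes because $\Delta>0$. The mixed terms give $(I_k\ln ak-I_p\ln ap)/2\pi$. The term $Y_0Y_0$ is the real part of a one-loop integral:

$$
\frac1{4\pi}\,\mathrm{P.V.}\!\int_0^1\frac{d\xi}{\xi(1-\xi)q^2/4-\xi k^2-(1-\xi)E}=-\frac{I_p}{2\pi}\ln\frac{|\delta+2E|+\sqrt\Delta}{2pk}. \tag{A2}
$$

The terms $\ln p$ cancel in the sum, leaving Eq. (27).

### 2. Hyperangular overlaps

The solutions in Eq. (18) are

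$$
y_L\propto(\partial_\alpha+L\tan\alpha)\cdots(\partial_\alpha+\tan\alpha)\sin\nu\big(\tfrac\pi2-\alpha\big).
$$

Writing $\lambda_L^0=-y_L'(0)$, we have $\lambda_0^0=\nu\cot\frac{\pi\nu}2$ and $\lambda^0_{L+1}=[(L+1)^2-\nu^2]/\lambda_L^0$. With $c_6=\cos\frac{\pi\nu}6$ and $s_6=\sin\frac{\pi\nu}6$, the values at $\alpha=\pi/3$ are

$$
\begin{aligned}
y_0&=\frac{s_6}{\sin\frac{\pi\nu}2},&
y_2&=\frac{(10-\nu^2)s_6-3\sqrt3\,\nu c_6}{(1-\nu^2)\sin\frac{\pi\nu}2},\\
y_1&=\frac{\nu c_6-\sqrt3s_6}{\nu\cos\frac{\pi\nu}2},&
y_3&=\frac{\nu(49-\nu^2)c_6+6\sqrt3(\nu^2-9)s_6}{\nu(4-\nu^2)\cos\frac{\pi\nu}2}.
\end{aligned} \tag{A3}
$$

Let $\Lambda=4-\nabla^2_{S^5}$. Then $(\Lambda-\nu^2)X_{\nu L}=\delta^3(\mathbf r)Y_{LM}$, and Green's identity gives

$$
(X_{\nu L},X_{\nu'L})=\frac{\lambda_L^0(\nu)-\lambda_L^0(\nu')}{4\pi(\nu'^2-\nu^2)}. \tag{A4}
$$

Inserting $1-\mathcal P$ replaces $\lambda^0_L$ by $\lambda_L$. Hence $\|(1-\mathcal P)X_{s1}\|^2=|\lambda_1'(s)|/4\pi s$, and integrating $|\psi_0|^2$ over $R<\epsilon$ gives Eq. (19).

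We now derive Eq. (23), treating the two terms of $\psi_0$ in turn.

*Direct term.* The $\mathbf r$ derivatives in $\mathcal D_n$ vanish on averaging over $\hat{\mathbf r}$. The $\boldsymbol\rho$ derivatives commute with $H_0$. They turn the source $\rho^{s-1}Y_{1m}$ into $\sum e_Lh_L\rho^{s-n-1}Y_{LM}$, and therefore turn $X_{s1}$ into $\sum e_Lh_LX_{s-n,L}$. By Eq. (A4), this contributes $e_L\lambda_L^0$ to $V_L$.

*Exchange term.* The function $\Phi=\mathcal D_n\mathcal P(R^{s-2}X_{s1})$ obeys, at $R=1$,

$$
[\Lambda-(s-n)^2]\Phi=\mathcal D_n\big[\delta^3(\mathbf r')\rho'^{\,s-1}Y_{1m}(\hat{\boldsymbol\rho}')\big].
$$

On the sphere, its singularities are disjoint from those of $X_{\nu L}$. Green's identity thus applies:

$$
[(s-n)^2-\nu^2]\,(X_{\nu L},\Phi)=\big(\delta^3(\mathbf r)Y_{LM},\Phi\big)-\big(X_{\nu L},\mathcal D_n[\delta^3(\mathbf r')\rho'^{\,s-1}Y_{1m}]\big). \tag{A5}
$$

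The first term on the right does not depend on $\nu$. It is fixed by the vanishing of the left side at $\nu=s-n$, which accounts for the subtraction in Eq. (23).

In the second term, extend $X_{\nu L}$ to $R^{n-s-2}X_{\nu L}$. The integrand is then homogeneous of degree $-6$, so $\mathcal D_n$ can be integrated by parts on the sphere. The delta function sets $\alpha=\pi/3$ and $\hat{\mathbf r}=\hat{\boldsymbol\rho}=-\hat{\boldsymbol\rho}'$.

Write the extended function as $UY_{LM}/4\pi r\rho$, with $U=R^{n-s}y_L(\alpha)$. After projecting on $Y_{1m}$ and extracting $h_L$, the operator $\mathcal D_n$ acts on $U$ as

$$
\begin{aligned}
L=0:&\quad \partial_\rho-\rho^{-1}-\sqrt3(\partial_r-r^{-1}),\\
L=2:&\quad \partial_\rho+2\rho^{-1}-\sqrt3(\partial_r-r^{-1}),\\
L=1:&\quad \partial_\rho^2-2\rho^{-2}+\partial_r^2-3r^{-1}\partial_r+3r^{-2},\\
L=3:&\quad \partial_\rho^2+5\rho^{-1}\partial_\rho+3\rho^{-2}+\partial_r^2-3r^{-1}\partial_r+3r^{-2}.
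\end{aligned}
$$

We evaluate these at $r=\sqrt3/2$, $\rho=1/2$, and eliminate $y''$ with its differential equation. The partial integration and the parity of $Y_{1m}$ supply a sign $(-1)^{n+1}$. The contribution to $V_L$ is $4/\sqrt3$ times

$$
\begin{aligned}
(s-1)y_0-\sqrt3y_0'&=e_0y_0+z_1,&\quad (\nu^2-4-e_1)y_1+\sqrt3y_1'&=-e_1y_1+z_2,\\
(s+5)y_2-\sqrt3y_2'&=e_2y_2+z_1,&\quad (\nu^2-64-e_3)y_3+6\sqrt3y_3'&=-e_3y_3+z_2 .
\end{aligned} \tag{A6}
$$

The right-hand sides follow by inserting the explicit $y_L$. Adding the direct term gives Eq. (23).

### 3. Free propagation

Let $\mathbf p$, $\mathbf l$ and $\mathbf l'$ be conjugate to $\mathbf r$, $\boldsymbol\rho$ and $\boldsymbol\rho'$. The Fourier transform of $\psi_0$ is

$$
-4\pi i\gamma\mathcal N\,\frac{(1-\mathcal P)\,l^{-s-2}Y_{1m}(\hat{\mathbf l})}{p^2+l^2},\qquad \gamma=(s+1)\Gamma(s)\sin\frac{\pi s}2 .
$$

Averaged over $m$, the first term of Eq. (20) has the imaginary part

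$$
\frac{8\pi^2\gamma^2\mathcal N^2}{\omega^2}\int\frac{d^3p\,d^3l}{(2\pi)^6}\,\delta(p^2+l^2-\omega)\,\overline{O^2}\,\Big[\frac1{l^{2s+4}}-\frac{\hat{\mathbf l}\cdot\hat{\mathbf l}'}{(ll')^{s+2}}\Big]. \tag{A7}
$$

The rotational averages are $\overline{\Pi_{xy}^2}=\frac4{15}(\omega^2-4|\mathbf l\times\mathbf l'|^2)$ and $\overline{J_x^2}=\frac43(\omega+\frac43\mathbf l\cdot\mathbf l')$.

Set $\omega=1$. For a homogeneous term of degree $N$, the delta function may be replaced by $e^{-p^2-l^2}/\Gamma(3+N/2)$. The first term in the bracket then factorizes. In the second, we use $p^2+l^2=\frac43(l^2+l'^2+\mathbf l\cdot\mathbf l')$ and $d^3p=(4/3)^{3/2}d^3l'$, and expand the exponential in $\mathbf l\cdot\mathbf l'$. The results are

$$
\begin{aligned}
c_\eta^{(0)}&=\frac{\gamma^2b}{30\pi^2\Gamma(2-s)}\Big\{\sqrt\pi(4s+5)\Gamma\big(-s-\tfrac12\big)-\sum_{j}a_j\Big[s-1+\frac{9(j+1-s)^2}{8(j+4)}\Big]\Big\},\\
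c_\sigma^{(0)}&=\frac{\gamma^2b}{6\pi^2\Gamma(2-s)}\Big\{\tfrac23\sqrt\pi(4-s)\Gamma\big(-s-\tfrac12\big)-\sum_{j}a_j\,(j+s-1)\Big\},
\end{aligned} \tag{A8}
$$

where

$$
a_j=4\Big(\frac43\Big)^{s+1/2}\frac{\Gamma\big(\frac{j+1-s}2\big)^2}{j!\,(j+2)},\qquad j=1,3,5,\dots
$$

Both series converge geometrically.

### 4. Values and checks

The following numbers were evaluated by hand. The constants are $\lambda_1'(s)=-2.1081$, $\gamma^2=0.80237$, $Z=14.451$, $c_\eta^{(0)}=-6.886$ and $c_\sigma^{(0)}=-63.38$.

In $\mathcal I_\zeta$, we subtract $m_{s+1}/\lambda_1^0$ from the integrand. Without exchange, $\mathcal M=\sqrt{l^2+\kappa^2}/4\pi$, so the subtracted part equals $2^{1-2s}\sqrt\pi\,\gamma^2\,\Gamma(s+1)\Gamma(-s-\frac12)=-0.636$. The integrands are:

| $t$ | $\mathcal I_\eta$ | $\mathcal I_\zeta$ (subtracted) | $\mathcal I_\sigma$ |
|---|---|---|---|
| 1 | 0.0834 | 0.252 | 0.280 |
| 2 | 0.3445 | 0.923 | 2.162 |
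| 3 | 0.5864 | 1.280 | 6.933 |
| 4 | 0.6937 | 1.143 | 14.781 |
| 5 | 0.7041 | 0.804 | 25.389 |
| 6 | 0.6762 | 0.488 | 38.390 |
| 7 | 0.6412 | 0.269 | 53.478 |
| 8 | 0.6100 | 0.138 | 70.424 |
| 9 | 0.5842 | 0.068 | 89.055 |
| 10 | 0.5633 | 0.032 | 109.242 |

They are even and analytic near the real axis. We use the unit-step trapezoidal rule with an end correction at $t=10$, and the large-$t$ form beyond that point. This gives $\mathcal I_\eta\simeq-14.165$, $\mathcal I_\zeta\simeq4.787$ and $\mathcal I_\sigma\simeq-14.76$, and hence Eq. (33).

Three independent checks are available.

1. The identities $[H_0,r_x\partial_{r_y}+\rho_x\partial_{\rho_y}]=-2\mathcal D_2$ and $[H_0,\rho_x-\sqrt3r_x]=-2\mathcal D_1$ require $v_1(s)=0$, $\;v_3(s)=(1-s/2)\lambda_3(s)$, and $v_L(s+1)=-\lambda_L(s+1)/2$ for $L=0,2$. Equation (23) satisfies all four conditions.
2. Our normalization implies a tail $8\pi\gamma^2b\,(4/3)^{s+1/2}C_3/K^{2s+4}$ in the momentum distribution of close pairs. The prefactor is $2272$, in agreement with Ref. [13].
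3. A conserved operator cannot absorb energy. For $O=1$, the direct parts of the two terms in Eq. (20) cancel identically in the imaginary part. The exchange parts, obtained from the series and from the $t$ integral, are $-20.42$ and $+20.42$ in units of $C_3\omega^{-s-2}$.
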